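\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{Slow-to-Start Traffic with General Delays: \\ Universality, a Sharp Tail Condition \\ and Repulsion of Jams}
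\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the slow-to-start traffic model on $\R$ with arbitrary i.i.d.\ starting delays $\xi$ of mean one and renewal initial positions of density $\lambda$.
For exponential delays and Poisson positions, Ferrari and Rolla described the scaling limits of the traffic jams by coalescing Brownian motions.
We determine exactly which delay distributions lead to these limits.
In the saturated regime $\lambda>1$, finite variance is necessary and sufficient.
In the critical regime $\lambda=1$, the necessary and sufficient condition is finite variance together with $x^2\log x\,P(\xi>x)\to0$.
Convergence holds for the entire history of each jam, with no cutoff on sizes, and extends to the densities that interpolate between the two regimes.
We also answer a question of Ferrari and Rolla by showing that their critical limit is not a Poisson process.
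At time one its intensity is $3\sqrt3/(4\pi)$, and a short interval of length $\delta$ contains $k$ jams with probability of order $\delta^{k(k+3)/4}$.
\end{abstract}

\section{Introduction}

Cars on the real line either stand still or drive leftwards at unit speed, and overtaking is forbidden.
All of them start at rest.
A standing car that is not blocked leaves after a random delay.
A moving car stops when it reaches a standing one, and it needs a new delay once the car ahead has left.
C\'aceres, Ferrari and Pechersky~\cite{CFP07} introduced this model with exponential delays and Poisson initial positions of density $\lambda$, and analyzed the case $\lambda<1$ through an $M/M/1$ queue.
A discrete-time version appears in~\cite{SS19}.

Ferrari and Rolla~\cite{FR20} found the scaling limits of the traffic jams for $\lambda>1$ and $\lambda=1$, in terms of the coalescing Brownian motions of Arratia~\cite{Arr79}.
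Their theorems concern finitely many times and jams of macroscopic size, and the proof is written out for $\lambda=1$.
It uses the lack of memory of the exponential law to embed the model in a family of Poisson paths that converges to the Brownian web~\cite{FINR04}.
They leave open whether the critical limit is a Poisson process.
We are not aware of later improvements.
Here we find all the delay distributions for which these limits hold, and we settle that question.

\paragraph{Informal description of results}

Saturated regime $\lambda>1$.
The limit of~\cite{FR20} holds precisely for delays of finite variance, and it depends on the model only through that variance.

Critical regime $\lambda=1$.
Finite variance is no longer enough.
A car stops about $\log L$ times over a distance $L$, so $L$ cars use about $L\log L$ delays.
A single one of them exceeding $\sqrt L$ creates a macroscopic jam that the Brownian picture does not contain.
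We show that this is the only further obstruction.
In the limit, jams repel each other.

Near-critical regime.
When $\lambda-1$ is of order $L^{-1/2}$, the reflecting boundary of the critical limit acquires a drift.
When $\lambda-1\gg L^{-1/2}$, the limit is already the saturated one.

\paragraph{The model}

Let $(\zeta_j)_{j\in\Z}$ and $(\xi_{i,j})_{i\le j}$ be two independent i.i.d.\ families of strictly positive variables of mean $1$.
We write $\zeta,\xi,\xi'$ for independent generic copies and assume
\[
\rho^2=\operatorname{Var}\zeta\in[0,\infty),
\qquad
\sigma^2=\operatorname{Var}\xi\in(0,\infty].
\]
Car $j$ starts at $y_j$, where $y_0=0$ and $y_j-y_{j-1}=\zeta_j/\lambda$.
Cars can only stop at the sites $y_i$, and if car $j$ stops at $y_i$, its delay there is $\xi_{i,j}$.
The construction is given in \S\ref{sec:coupling}.
What happens at $y_i$ depends only on the cars $j\ge i$, so the results are the same for the stationary version of the initial positions.
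The model of~\cite{FR20} has exponential $\zeta$ and $\xi$.

We always assume that a collision is possible:
\begin{equation}
\label{eq:collide}
P(\xi\ge\xi'+\zeta/\lambda)>0 .
\end{equation}
This is automatic for Poisson positions or unbounded delays.
If it fails, no car ever reaches another one.
The tail condition that governs the critical regime is
\begin{equation}
\label{eq:tail}
\lim_{x\to\infty}x^2\log x\;P(\xi>x)=0 .
\end{equation}
It follows from $E[\xi^2\log^+\xi]<\infty$.
It does not follow from $\sigma<\infty$, as shown by a law with atoms of mass $1/(x_k^2\log x_k)$ at $x_k=e^{k^2}$, $k\ge2$.

\paragraph{Local behavior}

For general delays, a dense flow of moving cars need not produce any collision.
The first result says that~\eqref{eq:collide} is enough to keep every car from becoming free.

\begin{prop}
\label{prop:stops}
Let $\sigma<\infty$.
Suppose that $\lambda>1$, or that $\lambda=1$ and~\eqref{eq:tail} holds.
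Then almost surely every car stops infinitely many times.
\end{prop}

\paragraph{Scaling limits}

Let $N_t(y_i)$ be the number of cars stopped at $y_i$ at time $t$.
This \emph{jam} is nonempty up to some time, its \emph{lifetime}, and empty afterwards.
Given $L$, we divide lifetimes by $L$ and call $t\mapsto L^{-1/2}N_{Lt}(y_i)$ the rescaled \emph{history} of the jam.

The limits are those of~\cite{FR20}, with parameters.
Each is built from paths $B^x$, indexed by dyadic $x$, that start at times $s_x$.
In the saturated system $\cS_\sigma$, we have $s_x=0$, and the $B^x$ are coalescing Brownian motions of variance $\sigma^2$ with $B^x_0=x$.
In the critical system $\cC_{\sigma,\rho,\mu}$, we have $s_x=x$, and $W$ is a two-sided Brownian motion of variance $\rho^2$ and drift $\mu$.
Each $B^x$ starts at $W_x$ and is reflected below $W$:
\[
B^x_s=M_s+\min_{x\le r\le s}(W_r-M_r),\qquad s\ge x,
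\]
where $M$ is a Brownian motion of variance $\sigma^2$ independent of $W$.
Given $W$, different paths are independent until they meet, and then they coalesce.
In both systems, let $B^{x\pm}$ be the monotone one-sided limits at $x\in\R$, and put
\[
n_t(x)=B^{x+}_{s_x+t}-B^{x-}_{s_x+t},
\qquad
\x_t=\{x:n_t(x)>0\},
\qquad t>0,
\]
with $n_0(x)=0$.
A point of $\bigcup_t\x_t$ is a jam with history $n_\cdot(x)$ and lifetime $\sup\{t:n_t(x)>0\}$.

For a bounded interval $I$ and $t>0$, list from left to right the rescaled jams with position in $I$ and lifetime larger than $t$, recording position, lifetime and history.
Two lists are close if they have the same length and corresponding entries are close, histories being compared uniformly on $[0,\infty)$.
We say that \emph{the jams converge} if all these lists converge in distribution as $L\to\infty$.
This implies convergence of the marked point processes at finitely many times, without the lower cutoff on sizes used in~\cite{FR20}.

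\begin{theo}
\label{theo:sat}
Let $\lambda>1$ and rescale positions by $x=(\lambda-1)y/\sqrt L$.
The jams converge to one of the systems $\cS_{\sigma'}$ if and only if $\sigma<\infty$.
In that case the limit is $\cS_\sigma$.
\end{theo}

\begin{theo}
\label{theo:crit}
Let $\lambda=1$ and rescale positions by $x=y/L$.
The jams converge to one of the systems $\cC_{\sigma',\rho',0}$ if and only if $\sigma<\infty$ and~\eqref{eq:tail} holds.
In that case the limit is $\cC_{\sigma,\rho,0}$.

If $\sigma<\infty$ and~\eqref{eq:tail} fails, then convergence to such a system fails even for the point process of positions and sizes at the single time $t=1$, in the sense of weak convergence of its restrictions to the sets $I\times[\eta,\infty)$, $\eta>0$.
\end{theo}

The next result connects the two regimes.

\begin{theo}
\label{theo:near}
Assume $\sigma<\infty$, \eqref{eq:tail}, and~\eqref{eq:collide} at density $1$.
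Let $\lambda=\lambda_L\to1$ with $(\lambda-1)\sqrt L\to\mu\in(-\infty,\infty]$.
If $\lambda$ takes values below $1$, assume also that $\xi$ or $\zeta$ has no atoms.
If $\mu<\infty$, the jams with $x=y/L$ converge to $\cC_{\sigma,\rho,\mu}$.
If $\mu=\infty$, the jams with $x=(\lambda-1)y/\sqrt L$ converge to $\cS_\sigma$.
\end{theo}

Finally we turn to $\cC_{1,1,0}$, the critical limit of~\cite{FR20}.

\begin{theo}
\label{theo:repulsion}
In $\cC_{1,1,0}$, the stationary point process $\x_t$ has the law of $t\,\x_1$ and intensity $\frac{3\sqrt3}{4\pi t}$.
For every $k\ge1$ there is $c_k\in(0,\infty)$ such that
\[
P\big(|\x_1\cap[0,\delta]|\ge k\big)\sim c_k\,\delta^{k(k+3)/4}
\qquad\text{as }\delta\to0,
\]
with $c_1=\frac{3\sqrt3}{4\pi}$ and $c_2=\frac1{5\pi}$.
In particular, $\x_t$ is not a Poisson process.
\end{theo}

We do not identify what replaces the Brownian limits when the conditions fail, and we make no claim of necessity in Theorem~\ref{theo:near}.

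The proofs keep the picture of coalescing paths from~\cite{FR20}, but use the label of the car as time.
The paths are then pieced together from independent random walks, one for each jam, as described in \S\ref{sec:coupling}.

\section{Coupling with coalescing walks}
\label{sec:coupling}

In this section we construct the model and attach a random walk to each jam.

\subsection{Explicit construction}

We use the recursion of~\cite{CFP07,FR20} for the arrival time $A(i,j)$ and the departure time $D(i,j)$ of car $j$ at $y_i$.
Set $A(i,i)=0$ and $D(i,i)=\xi_{i,i}$.
For $j>i$, set $A(i,j)=D(i+1,j)+y_{i+1}-y_i$ and
\[
D(i,j)=
\begin{cases}
A(i,j), & A(i,j)>D(i,j-1),\\
D(i,j-1)+\xi_{i,j}, & A(i,j)\le D(i,j-1).
\end{cases}
\]
Then $N_t(y_i)=\#\{j\ge i:A(i,j)\le t<D(i,j)\}$.
Following~\cite{FR20}, let $T(i,j)=y_i+D(i,j)$ for $i\le j$.
We set $T(i,j)=y_j$ for $i>j$, so that $T(i+1,j)=y_i+A(i,j)$ for all $i\le j$.

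Jam $i$ is \emph{active at step $j$} if car $j$ stops at $y_i$.
The recursion gives $T(i,j)>T(i,j-1)$ and $T(i,j)\ge T(i+1,j)$, the latter being strict exactly when $i$ is active at step $j$.
If a car passes $y_i$ without stopping, so does the next one.
Hence jam $i$ is active at the steps $i\le j<i+\tau_i$ for some $\tau_i\ge1$, and at these steps
\[
T(i,j)=S^i_j:=y_i+\xi_{i,i}+\dots+\xi_{i,j}.
\]
We define $S^i_j$ by this formula for all $j\ge i$, and write $\Sigma^i_k=\sum_{l=0}^{k-1}(\xi_{i,i+l}-1)$.
Two facts will be used repeatedly.
\begin{itemize}
\item[(F1)] If $i<i'$ are both active at step $j$, then $S^i_j>S^{i'}_j$.
\item[(F2)] Whether $i$ is active at step $j$ is determined by the variables $\zeta_k,\xi_{a,k}$ with $i<a\le k\le j$ and by $\xi_{i,i},\dots,\xi_{i,j-1}$.
In particular, once all other variables are given, $\tau_i$ is a stopping time for $\Sigma^i$.
\end{itemize}
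Let $\F_j$ be generated by all $\zeta_k$ and $\xi_{i,k}$ with $k\le j$.

\subsection{Coalescing paths and their leaders}

Put
\[
\eps=1-1/\lambda,\qquad Y_j=j-y_j,\qquad X^i_j=j-T(i,j).
\]
Then $Y$ is a random walk with drift $\eps$, and $X^i\le X^{i+1}\le Y$.
The \emph{gap} $G^i_j=X^{i+1}_j-X^i_j$ is the time spent by car $j$ at $y_i$.
If jam $a$ is active at step $j$, then
\begin{equation}
\label{eq:active}
X^a_j=Y_a-1-\Sigma^a_{j-a+1},
\end{equation}
and we call $Y_j-X^a_j=S^a_j-y_j$ its \emph{height}.

For $j\ge i$, the \emph{leader} $a(i,j)$ of path $i$ is the smallest $a\ge i$ that is active at step $j$.
It is nondecreasing in $i$ and $j$, it is at most $j$, and $X^i_j=X^{a(i,j)}_j$.
Paths $i<i'$ coalesce at step
\[
\Theta(i,i')=\max_{i\le a<i'}(a+\tau_a).
\]
The \emph{driving walk} of path $i$ is
\[
M^i_j=\sum_{k=i+1}^j\big(1-\xi_{a(i,k-1),k}\big).
\]
Since $a(i,k-1)$ is $\F_{k-1}$-measurable, $M^i$ is a centered random walk independent of $Y$.
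Paths with different leaders are driven by independent increments.
The increments of $X^i$ and $M^i$ agree except at the steps where the leader changes.
At every step $j\ge i$,
\begin{equation}
\label{eq:headway}
0<T(i,j)-T(i,j-1)\le\zeta_j/\lambda+\xi_{a(i,j),j}.
\end{equation}
Indeed, with $a=a(i,j)$, we have $T(i,j)\le T(a,j-1)+\zeta_j/\lambda+\xi_{a,j}$ and $T(a,j-1)\le T(i,j-1)$.

\begin{remark*}
For general delays each change of leader biases the path, and $(Y,X^i)$ need not be Markov.
Controlling the accumulated bias is the main task in the proof of convergence.
\end{remark*}

\section{Density and fluctuations of traffic jams}
\label{sec:density}

In this section we bound the number of long-lived jams and the fluctuations of their walks.
From here to the end of \S\ref{sec:scaling} we assume $\sigma<\infty$ and $\lambda\ge\frac12$.
Constants $c,C$ may change from line to line.
Define
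\[
p(n)=P(\tau_0>n),\quad m(n)=E[\tau_0\wedge n],\quad v(n)=E[(\tau_0\wedge n)^2],\quad
R^a_n=\max_{k\le\tau_a\wedge n}|\Sigma^a_k|,
\]
and
\begin{equation}
\label{eq:phi}
\phi(x)=E\min\{1,\xi^4/x^4\}=\frac4{x^4}\int_0^xz^3P(\xi>z)\,dz,
\qquad
\psi_k=4^k\phi(2^k).
\end{equation}
Finite variance gives $\sum_k\psi_k<\infty$, and hence $x^2\phi(x)\to0$.
Condition~\eqref{eq:tail} gives $x^2\log x\,\phi(x)\to0$.

\begin{lemma}
\label{lemma:max}
For all $n\ge1$ and $x>0$, $\ P(R^0_n>x)\le C\big(m(n)\phi(x)+v(n)x^{-4}\big)$.
\end{lemma}

\begin{proof}
By (F2), one of the first $\tau_0\wedge n$ delays exceeds $x$ with probability at most $m(n)\phi(x)$.
So we may truncate the delays at $x$.
This changes their mean by at most $E\xi^2/x$, and the accumulated change exceeds $x/2$ with probability at most $Cv(n)x^{-4}$.
What remains is a stopped martingale.
The Burkholder--Rosenthal inequality~\cite[Theorem~2.11]{HH80} bounds the fourth moment of its maximum by a constant times the second moment of its predictable variation plus the sum of the fourth moments of its increments.
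Here this is at most $C(v(n)+m(n)x^4\phi(x))$.
\end{proof}

Let $\ell_k=\min\{4^k,2^k/|\eps|\}$, and put
\[
\alpha_k=\ell_k\,p(4^k),\qquad
\beta_k=\frac{\ell_k\,v(4^k)}{16^k},\qquad
\gamma_k=\frac{\ell_k\,m(4^k)}{4^k},\qquad
w_k=16\alpha_k+\beta_k .
\]
The next proof starts from the pigeonhole argument that makes coalescing systems come down from infinity, as in~\cite{BGS15}.
It only uses the free walks $S^a$, so the changes of leader play no role.

\begin{lemma}
\label{lemma:density}
Uniformly in $\lambda\ge\frac12$,
\begin{equation}
\label{eq:recursion}
\gamma_k\le C(k+1),\qquad w_{k+1}\le\tfrac13w_k+C(1+k\psi_k).
\end{equation}
If~\eqref{eq:tail} holds then, again uniformly in $\lambda$,
\begin{equation}
\label{eq:density}
p(n)\le C\big(n^{-1}+|\eps|\,n^{-1/2}\big).
\end{equation}
For fixed $\lambda>1$, the bound~\eqref{eq:density} holds without~\eqref{eq:tail}.
\end{lemma}

\begin{proof}
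Fix an integer $g\ge2$ and $u\ge1$, and let $n=4^k$.
By Donsker's theorem there is $\kappa=\kappa(g)>0$ with the following property for large $n$.
If $g$ independent walks with increments $\xi$ start within distance $\kappa\sqrt n$ of each other, then with probability at least $1-1/g$ every pair reverses its order within $n$ steps.

Consider the jams $1\le a\le\ell_k$ that are active at step $2n$.
Each has $\tau_a>n$.
Set aside those with $|\Sigma^a_{2n-a+1}|>u\sqrt n$.
By~\eqref{eq:active}, the values $X^a_{2n}$ of the others lie in an interval of length $2u\sqrt n+2\max_{1\le a\le\ell_k}|Y_a|$, whose mean is at most $Cu\sqrt n$.
Cut this interval into pieces of length $\kappa\sqrt n$.
In each piece, form groups of $g$ jams, leaving fewer than $g$ ungrouped.
All these choices are $\F_{2n}$-measurable.
By (F1), the expected number of members of a group still active at step $3n$ is at most $2$.
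Therefore
\[
\ell_k\,p(4n)\le\tfrac2g\,\ell_k\,p(n)+\ell_k\,P(R^0_{2n}>u\sqrt n)+C_{g,u},
\]
where the last constant also covers small $n$.
By Lemma~\ref{lemma:max} and $\ell_{k+1}\le4\ell_k$,
\[
\alpha_{k+1}\le\tfrac8g\alpha_k+Cu^{-4}\beta_k+C\psi_k\gamma_k+C_{g,u}.
\]
From $v(4n)\le v(n)+16n^2p(n)$ and $m(4n)\le m(n)+3np(n)$ we get
\[
\beta_{k+1}\le\tfrac14\beta_k+4\alpha_k,
\qquad
\gamma_{k+1}\le\frac{\ell_{k+1}}{4\ell_k}(\gamma_k+3\alpha_k).
\]
Taking $g$ and $u$ large yields
\begin{equation}
\label{eq:w}
w_{k+1}\le\tfrac13w_k+C(1+\psi_k\gamma_k).
\end{equation}
Summing over $k$, we obtain $\gamma_k\le1+\sum_{l<k}w_l\le C(k+1)+C\sum_{l<k}\psi_l\gamma_l$.
Since $\psi$ is summable, Gronwall's lemma gives~\eqref{eq:recursion}.

Under~\eqref{eq:tail} we have $k\psi_k\to0$, so $w_k$ is bounded, which implies~\eqref{eq:density}.
For fixed $\lambda>1$ and large $k$, we have $\ell_{k+1}=2\ell_k$ and $\psi_k$ is small.
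Then~\eqref{eq:w} gives $w_{k+1}+\gamma_{k+1}\le\frac34(w_k+\gamma_k)+C$, and $w_k$ is bounded again.
\end{proof}

The convergence statements of Theorems~\ref{theo:sat}--\ref{theo:near} fall into three regimes:
\begin{itemize}
\item[(S1)] $\lambda>1$ is fixed;
\item[(S2)] $\lambda\to1$, $\eps\sqrt L\to\infty$, and~\eqref{eq:tail} holds;
\item[(C)] $\eps\sqrt L\to\mu\in\R$, and~\eqref{eq:tail} holds.
\end{itemize}
We write (S) for (S1) or (S2).
Let $\ell=\sqrt L/\eps=o(L)$ in (S), and $\ell=L$ in (C).
By the law of large numbers, the rescaled position of jam $a$ is $a/\ell+o_P(1)$, uniformly in $|a|\le K\ell$ for any fixed $K$.

\begin{lemma}
\label{lemma:tight}
In each regime, the following hold for fixed $t,K,\eta>0$ as $L\to\infty$.
\begin{itemize}
\item[\rm(a)] $\ell\,p(tL)\le C(t^{-1}+t^{-1/2})$.
\item[\rm(b)] $\ell\,P(R^0_{tL}>u\sqrt L)\le C(t+t^{3/2})u^{-4}+o(1)u^{-2}$, uniformly in $u\ge\eta$.
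\item[\rm(c)] Uniformly over $0\le a\le K\ell$ and $k,k'\le\tau_a$, we have $\tau_a=O_P(L)$, $\Sigma^a_k=O_P(\sqrt L)$, and
\[
\lim_{\delta\to0}\limsup_{L\to\infty}P\Big(\max_a\max_{|k-k'|\le\delta L}|\Sigma^a_k-\Sigma^a_{k'}|>\eta\sqrt L\Big)=0 .
\]
In particular, the largest delay ever used at these jams is $o_P(\sqrt L)$.
\end{itemize}
\end{lemma}

\begin{proof}
For large $L$ we have $\ell\le L$ and $|\eps|\ell\le C\sqrt L$.
So~\eqref{eq:density} gives (a), and also
\[
\ell\,v(tL)\le C(t+t^{3/2})L^2,\qquad \ell\,m(tL)\le C_t(\ell\log L+L).
\]
The last bound is $O(L)$ in (S1) and $O(L\log L)$ otherwise, so (b) follows from Lemma~\ref{lemma:max}.
The first two claims in (c) follow from (a) and (b) by union bounds.
For the third, use (b) with small $t$ to handle $k,k'\le2tL$.
By (F2), the increments of $\Sigma^a$ after $tL$ are independent of $\{\tau_a>tL\}$.
So the range $k,k'\ge tL$ is handled by (a), Donsker's theorem and a union bound.
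\end{proof}

\section{Collisions of individual cars}
\label{sec:car}

In this section we prove Proposition~\ref{prop:stops}.
If cars stopped finitely often, typical jams would be so small that a large one would survive for longer than~\eqref{eq:density} allows.

If car $j$ stops finitely often, so does car $j+1$.
By ergodicity, this happens a.s.\ to all cars or a.s.\ to none.
Suppose it happens to all.
Then the age $j-a$ of the oldest jam $a$ active at step $j$ is finite, with a law that does not depend on $j$.
Looking at the multiples of $\lceil\delta n\rceil$ for small $\delta$, we get $\max_{1\le a\le n}\tau_a=o_P(n)$.
Let $H_a$ be the largest height of jam $a$.
Put $\omega(n)=\sqrt n$ if $\lambda=1$ and $\omega(n)=\eps n/4$ if $\lambda>1$.
Then
\begin{equation}
\label{eq:low}
\max_{1\le a\le n}H_a=o_P(\omega(n)).
\end{equation}
For $\lambda=1$ this follows from~\eqref{eq:active}, Lemma~\ref{lemma:tight}(c) and Donsker's theorem for $Y$.
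For $\lambda>1$ it follows from $Y_j-Y_a\le j-a$ and Lemma~\ref{lemma:max}, which gives $nP(R^0_n>\eta n)\to0$.

Let $V_j=S^0_{j-1}-y_j$, a random walk with drift $\eps$.
Jam $0$ stays active as long as $V_j$ is at least the height of every jam $a\ge1$ active at step $j$.
Let $\G_j$ be generated by $\zeta_k,\xi_{a,k}$ with $1\le a\le k\le j$ and by $\xi_{0,0},\dots,\xi_{0,j-1}$.
Fix a large integer $\Lambda$, and let $n_k=n_0\Lambda^k$ for $k\ge0$ and $n_{-1}=0$.
Define the events
\begin{align*}
E_k&=\{\tau_a\le n_k\text{ and }H_a\le\tfrac12\omega(n_k/\Lambda)\text{ for all }n_{k-1}<a\le n_k\},\\
I_0&=\{\tau_0>n_0,\ V_{n_0}\ge\omega(n_0)\},\\
I_k&=\Big\{\min_{n_{k-1}\le j\le n_k}V_j\ge V_{n_{k-1}}-\tfrac12\omega(n_{k-1}),\ \ V_{n_k}\ge V_{n_{k-1}}+\omega(n_k)\Big\},\quad k\ge1.
\end{align*}
On $\bigcap_{l\le k}(I_l\cap E_l)$ we have $\tau_0>n_k$.
For large $n_0$ and all $k\ge1$, we have $P(I_k)\ge3q$, where $q=c\Lambda^{-1/2}$ if $\lambda=1$ and $q=\frac14$ if $\lambda>1$.
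This follows from Donsker's theorem and the reflection principle in the first case, with $c$ independent of $\Lambda$, and from the law of large numbers in the second.

The event $E_k$ is $\G_{n_{k+1}}$-measurable and independent of $\G_{n_{k-1}}$.
Let $E'_k=\{P(E_k\mid\G_{n_k})\ge1-q\}$, which is also independent of $\G_{n_{k-1}}$.
By~\eqref{eq:low} and Markov's inequality, $\inf_kP(E'_k)\to1$ as $n_0\to\infty$.
So for large $n_0$, on the event $E'_k$,
\[
P(I_{k+1}\cap E'_{k+1}\cap E_k\mid\G_{n_k})\ge3q-q-q=q .
\]
By induction, $p(n_k)\ge q^{k+1}P(I_0\cap E'_0)$.
For large $\Lambda$ this contradicts~\eqref{eq:density}, provided that $P(I_0\cap E'_0)>0$ for large $n_0$.

It remains to check this.
The event $E'_0$ does not involve the delays at $y_0$.
If $\xi$ is unbounded, it suffices to make $\xi_{0,0}$ large.
If $\xi$ is bounded, \eqref{eq:collide} provides $b>1$, equal to or slightly below the essential supremum of $\xi$, with $P(\xi\ge b)>0$ and $P(\xi+\zeta/\lambda\le b)>0$.
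We claim that
\[
J=\{S^a_j\le bj\text{ for all }1\le a\le j\}
\]
has positive probability.
By the strong law and Hoeffding's inequality, $\limsup_j\max_{1\le a\le j}S^a_j/j\le1$ a.s.
So for some $j_0$ the constraints with $j>j_0$ hold with positive probability.
Those with $j\le j_0$ hold if $\zeta_a/\lambda+\xi_{a,a}\le b$ and $\xi_{a,j}\le b$ for $1\le a\le j\le j_0$, which also has positive probability.
Both events are decreasing, and the claim follows from Harris' inequality.

For large $n_0$, the event $J\cap E'_0\cap\{bn_0-y_{n_0}\ge\omega(n_0)\}$ therefore has positive probability.
Its intersection with the independent event $\{\xi_{0,k}\ge b\text{ for }0\le k<n_0\}$ is contained in $I_0\cap E'_0$.
This proves Proposition~\ref{prop:stops}.

\section{Scaling limits}
\label{sec:scaling}

In this section we prove that the jams converge in the regimes (S1), (S2) and (C).
This gives Theorem~\ref{theo:near} and the sufficiency in Theorems~\ref{theo:sat} and~\ref{theo:crit}.

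First, we show that the changes of leader have no macroscopic effect on a single path, apart from the reflection in regime (C).
Second, we deduce the joint convergence of finitely many paths and of their coalescence times.
Third, we show that a limiting jam cannot hide two long-lived microscopic ones, and we return from car labels to real time.
By stationarity in the label, it suffices to consider jams with $0\le a<K\ell$.

\subsection{A single path}

\begin{lemma}
\label{lemma:leaders}
$\displaystyle\lim_{r\to\infty}\limsup_{L\to\infty}\sup_{a\ge r}P(a\text{ is ever the leader of path }0)=0$.
\end{lemma}

\begin{proof}
If $\tau_a\le k$ and $a=a(0,j)$, then $a\le j<a+k$ and car $j$ stops at none of $y_0,\dots,y_{a-1}$.
So for $a\ge r\ge k$ the probability is at most
\[
p(k)+k\,P(\text{car }0\text{ stops at none of }y_{-r},\dots,y_{-k}).
\]
The last event is decided by finitely many comparisons $S^{i'}_j\le S^i_{j-1}$ with $i<i'\le j$.
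Each holds on a closed half-line $[\lambda_0,\infty)$ of densities or never, so its outcome is right-continuous in $\lambda$.
If $\xi$ or $\zeta$ has no atoms, the outcome is a.s.\ continuous at $\lambda=1$.
Hence the probability of the event converges to its value at the limiting density.
That value tends to $0$ as $r\to\infty$, by Proposition~\ref{prop:stops}.
Finally let $k\to\infty$ and use~\eqref{eq:density}.
\end{proof}

Let $Q_j=Y_j-X^0_j>0$ be the height of the leader of path $0$.
Put $\hat\xi_k=\xi_{a(0,k-1),k}$ and $\chi_k=\hat\xi_k-\zeta_k/\lambda$.
The $\chi_k$ are the increments of $Y-M^0$, and $Q_k=Q_{k-1}+\chi_k$ unless the leader changes at step $k$.

\begin{lemma}
\label{lemma:escape}
Fix $K$ and, in regime {\rm(C)}, fix $\eta\in(0,1)$.
There are a martingale $U$, not depending on $K$, with $EU_j^2\le Cj$, and a variable $\cE=o_P(\sqrt L)$, such that whenever $a(0,j-1)\le K\ell$,
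\begin{align*}
Q_j&\ge\eps j+U_j-\cE&&\text{in {\rm(S)}},\\
Q_j&\ge\frac{c_0}{\eta\sqrt L}\,\#\{0\le k<j:Q_k\le\eta\sqrt L\}-|\eps|j+U_j-\cE&&\text{in {\rm(C)}}.
\end{align*}
The constants $C$ and $c_0>0$ do not depend on $K$ or $\eta$.
\end{lemma}

\begin{proof}
We use a convex nondecreasing $1$-Lipschitz function $f$, and write $g(x)=Ef(x+\chi_1)-f(x)$.
In (S1) take $f(x)=x$, so that $g=\eps$.
Otherwise take $f(0)=0$ and $f'(x)=\min\{x^+/h,1\}$, for some $h\ge2$.
For $x\in[0,h]$ we have $f''=1/h$ on $[x,x+1]$ or on $[x-1,x]$.
Since $\lambda\to1$ and $\xi-\zeta$ takes both signs, Taylor's formula gives $c_0>0$ such that, for large $L$,
\[
g(x)\ge\eps f'(x)+\frac{c_0}h\one\{x\le h\},\qquad x\ge0.
\]
Choose $h=c_0/\eps$ in (S2), so that $g\ge\eps$, and $h=\eta\sqrt L$ in (C).
In both cases $h\to\infty$, $|\eps|h\le C$ and $\ell/h=O(\sqrt L)$.

Let $U$ have increments $f(Q_{k-1}+\chi_k)-f(Q_{k-1})-g(Q_{k-1})$.
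At a change of leader, \eqref{eq:headway} gives $Q_k\ge Q_{k-1}-\zeta_k/\lambda$, so
\[
f(Q_k)\ge f(Q_{k-1}+\chi_k)-\hat\xi_k\,f'(Q_{k-1}+\hat\xi_k).
\]
Let $\cE$ be the sum of the subtracted terms over all changes at which the old leader is at most $K\ell$.
Then $Q_j\ge f(Q_j)\ge\sum_{k<j}g(Q_k)+U_j-\cE$, and it remains to estimate $\cE$.

By (F2), the variable $\hat\xi_k$ is independent of $\F_{k-1}$ together with the event that the leader changes at step $k$.
In (S1), Lemma~\ref{lemma:leaders} thus gives $E\cE=o(\ell)=o(\sqrt L)$.
In the other regimes, let $H^*_a$ be the height of jam $a$ at its last active step.
Then
\begin{equation}
\label{eq:error}
E\cE\le\frac Ch\sum_{0\le a\le K\ell}E\big[1+H^*_a\wedge h;\ a\text{ is ever the leader of path }0\big].
\end{equation}
The height of jam $0$ at step $j$ is $1+\eps j$ plus a centered random walk, for which $\tau_0$ is a stopping time in the filtration $(\F_j)$.
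For $2\le r\le h^2$, Doob's inequality, Cauchy--Schwarz and~\eqref{eq:density} give
\[
E[1+H^*_0;\ r<\tau_0\le2r]\le(2+2|\eps|r)p(r)+C\sqrt{m(2r)p(r)}\le C\sqrt{\frac{\log r}r}.
\]
These bounds are summable over powers of $2$.
Moreover $(1+h)p(h^2)\le C/h$, and $H^*_0\le\xi_{0,0}+\dots+\xi_{0,k-1}$ on $\{\tau_0\le k\}$.
Hence $1+H^*_0\wedge h$ is uniformly integrable as $L\to\infty$.
By Lemma~\ref{lemma:leaders}, the right side of~\eqref{eq:error} is $o(\ell/h)=o(\sqrt L)$.
\end{proof}

\begin{lemma}
\label{lemma:one}
Fix $x\ge0$ and $t>0$, and let $i=\lfloor x\ell\rfloor$.
Uniformly in $i\le j\le i+tL$, we have $a(i,j)=O_P(\ell)$ and
\[
X^i_j=o_P(\sqrt L)+
\begin{cases}
Y_i+M^i_j&\text{in {\rm(S)}},\\
M^i_j+\min_{i\le k\le j}(Y_k-M^i_k)&\text{in {\rm(C)}}.
\end{cases}
\]
Moreover, $T(i',j)-T(i',j-1)=o_P(\sqrt L)$ uniformly in $0\le i'\le i$ and $i'\le j\le i+tL$.
\end{lemma}

\begin{proof}
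The last claim follows from the bound on $a(i,j)$, by~\eqref{eq:headway}, Lemma~\ref{lemma:tight}(c) and $\rho<\infty$.
For the other claims we may take $i=0$.
Since $\max_{k\le tL}\hat\xi_k=o_P(\sqrt L)$, the bound on $a(0,j)$ also implies that each change of leader moves $X^0-M^0$ by $o_P(\sqrt L)$, uniformly.

\emph{Regime} (S).
Lemma~\ref{lemma:escape} says that
\begin{equation}
\label{eq:upper}
X^0_j\le(Y_j-\eps j)-U_j+o_P(\sqrt L)
\end{equation}
up to and including the first step at which the leader exceeds $K\ell$.
For $j\le tL$, the two martingales on the right are $O_P(\sqrt L)$ and do not depend on $K$.
On the other hand, by Lemma~\ref{lemma:tight}(b), for integer $K$,
\[
P\big(R^a_{tL}>\eps a/2\text{ for some }a>K\ell\big)
\le\sum_{k\ge K}(\ell+1)P\big(R^0_{tL}>k\sqrt L/2\big)\le C_t/K .
\]
Outside this event, by~\eqref{eq:active}, a leader $a>K\ell$ at a step $j\le tL$ would give
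\[
X^0_j\ge\tfrac12K\sqrt L-1-\max_{0\le k\le tL}|Y_k-\eps k|.
\]
Comparing with~\eqref{eq:upper} and letting $K\to\infty$ shows that $a(0,j)=O_P(\ell)$.

For $j\le2\delta L$, the path $X^0_j$ is bounded above by~\eqref{eq:upper}, and below by~\eqref{eq:active} and Lemma~\ref{lemma:tight}(c).
So $L^{-1/2}\max_{j\le2\delta L}|X^0_j|$ tends to $0$ in probability as $L\to\infty$ and then $\delta\to0$.
The same holds for $M^0$.
Since $\ell=o(L)$, with probability tending to one all leaders between steps $2\delta L$ and $tL$ have $\tau_a>\delta L$.
By Lemma~\ref{lemma:tight}(a) there are $O_P(1)$ of them, so $X^0-M^0$ varies by $o_P(\sqrt L)$ over this range.

\emph{Regime} (C).
Here $a(0,j)\le j\le t\ell$.
By~\eqref{eq:active} and Lemma~\ref{lemma:tight}(c), $\max_{j\le tL}Q_j=O_P(\sqrt L)$.
Let $h=\eta\sqrt L$.
Lemma~\ref{lemma:escape} then shows that
\begin{equation}
\label{eq:occupation}
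L^{-1}\#\{k\le tL:Q_k\le h\}\to0\quad\text{in probability, as $L\to\infty$ and then $\eta\to0$.}
\end{equation}
Define $Z_j=\sum_{k=1}^j\one\{Q_{k-1}>h\}(Q_k-Q_{k-1})$ and $d=\max_{k\le tL}|Q_k-Q_{k-1}|=o_P(\sqrt L)$.
The process $(Q_j-h)^+-Z_j$ is nondecreasing, and it increases only at steps where $(Q_j-h)^+\le d$.
Considering the last such step, on the event $\{Q_0\le h\}$ we get
\[
0\le(Q_j-h)^+-\Big(Z_j-\min_{0\le k\le j}Z_k\Big)\le d .
\]
It remains to compare $Z$ with $Y-M^0$.
By~\eqref{eq:active} and Lemma~\ref{lemma:tight}(c), with probability close to one for small $\delta$, no jam $0\le a\le tL$ with $\tau_a\le\delta L$ reaches height $h$.
So by Lemma~\ref{lemma:tight}(a) there are $O_P(1)$ changes of leader with $Q_{k-1}>h$, and
\[
Y_j-M^0_j-Z_j=\sum_{k=1}^j\one\{Q_{k-1}\le h\}\chi_k+o_P(\sqrt L).
\]
By~\eqref{eq:occupation}, in the same iterated limit, the compensator of this sum is $o_P(\sqrt L)$ and the predictable variation of its martingale part is $o_P(L)$.
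Hence the sum is uniformly $o_P(\sqrt L)$.
Thus $Q_j=(Y_j-M^0_j)-\min_{0\le k\le j}(Y_k-M^0_k)+o_P(\sqrt L)$, as claimed.
\end{proof}

\subsection{Several paths and the limiting jams}

Let $\theta(x,x')$ be the coalescence time of $B^x$ and $B^{x'}$.
It is finite: before it, only the upper path can be reflected, so the distance between the paths is dominated by a Brownian motion.

\begin{lemma}
\label{lemma:several}
Let $0\le x_1<\dots<x_k$ be dyadic and $i_r=\lfloor x_r\ell\rfloor$.
The paths $s\mapsto L^{-1/2}X^{i_r}_{\lfloor Ls\rfloor\vee i_r}$ and the times $\Theta(i_r,i_{r+1})/L$ converge jointly in distribution to $B^{x_r}$ and $\theta(x_r,x_{r+1})$, the paths locally uniformly.
In {\rm(C)} this holds jointly with $L^{-1/2}Y_{\lfloor Ls\rfloor}\to W_s$.
\end{lemma}

\begin{proof}
Write $\Theta_r=\Theta(i_r,i_{r+1})$ and $\Theta_k=\infty$.
Let $\tilde M^r$ have the increments of $M^{i_r}$ at the steps in $(i_r,\Theta_r]$, and fresh independent increments at all other steps.
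No delay is used twice, so $Y,\tilde M^1,\dots,\tilde M^k$ are independent random walks.
By Donsker's theorem and Skorokhod's representation, we may assume that they converge almost surely after rescaling, and that the errors in Lemma~\ref{lemma:one} vanish almost surely.
Let $\tilde B^r$ be the limit of the expression in Lemma~\ref{lemma:one} built from $\tilde M^r$.
Path $i_r$ is close to $\tilde B^r$ until step $\Theta_r$, and equals path $i_{r+1}$ afterwards.

Argue by downward induction on $r$.
Suppose that path $i_{r+1}$ converges to $B^{x_{r+1}}$, and let $\theta$ be its first meeting time with $\tilde B^r$.
Since the discrete paths agree at step $\Theta_r$, we have $\liminf\Theta_r/L\ge\theta$.
If $\limsup\Theta_r/L>\theta$, then $\tilde B^r\le B^{x_{r+1}}$ on a right neighborhood of $\theta$.
After the stopping time $\theta$, these two paths leave the same point and are driven by independent Brownian motions.
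By Blumenthal's law, the event in question has conditional probability $0$ or $1$.
If it were $1$, symmetry would force the paths to agree on an interval, which is impossible since their difference has positive quadratic variation.
So $\Theta_r/L\to\theta$, and the limit of path $i_r$ follows $\tilde B^r$ until $\theta$ and $B^{x_{r+1}}$ afterwards.
This is the definition of the coalescing system.
\end{proof}

For an integer $K$ and $\delta=2^{-k}$, divide $[0,K)$ into \emph{cells} $[x',x'')$ of length $\delta$.
The corresponding discrete cell is $[i',i'')=[\lfloor x'\ell\rfloor,\lfloor x''\ell\rfloor)$.
In (C), set $B^{x''}_s=W_s$ for $s<x''$.
Gaussian tail bounds and a union bound show that, with probability tending to one as $\delta\to0$,
\begin{equation}
\label{eq:gapc}
B^{x''}_s-B^{x'}_s\le\tfrac12\delta^{2/5}\quad\text{for all cells and }s_{x'}\le s\le s_{x'}+6\delta .
\end{equation}
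By Lemma~\ref{lemma:several}, with probability tending to one as $L\to\infty$ and then $\delta\to0$,
\begin{equation}
\label{eq:gapd}
X^{i''}_j-X^{i'}_j\le\delta^{2/5}\sqrt L\quad\text{for all cells and }i'\le j\le i'+5\delta L .
\end{equation}
For $j<i''$ we used that $X^{i''}_j=Y_j$, which in (S) is at most $Y_{i''}+o_P(\sqrt L)$.

\begin{lemma}
\label{lemma:limit}
The systems $\cS_\sigma$ and $\cC_{\sigma,\rho,\mu}$ have the following properties.
\begin{itemize}
\item[\rm(a)] Almost surely, for every $s$, the nondecreasing function $x\mapsto B^x_s$ takes finitely many values on compact subsets of $\{x:s_x<s\}$.
\item[\rm(b)] $\x_t$ is stationary, with positive and finite intensity.
For fixed $x$ and $t>0$, almost surely there is no jam at $x$ and no jam of lifetime exactly $t$.
\item[\rm(c)] Almost surely, $\sup_{x\in[0,K]}n_t(x)\to0$ as $t\to0$.
Every jam has a finite lifetime and a continuous history, which is positive between time $0$ and the lifetime.
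\end{itemize}
\end{lemma}

\begin{proof}
Lemma~\ref{lemma:several} applies to any values of the parameters, for instance with gamma delays and gamma or constant spacings.
Take dyadic $x_1<\dots<x_k$ in $[x',x'']$ and $s>s_{x''}$.
If $\Theta(i_r,i_{r+1})>sL$ and $L$ is large, then some $a\in[i_r,i_{r+1})$ has $\tau_a>(s-s_{x''})L/2$.
By Lemma~\ref{lemma:tight}(a) and Fatou's lemma, the expected number of distinct values among the $B^{x_r}_s$ is bounded independently of the chosen points.
This proves (a) for rational $s$, hence by coalescence for all $s$, and it shows that $\x_t$ has finite intensity.
The intensity is positive because two paths can stay apart for any given time.

By monotonicity, adding countably many starting points does not change $B^{x\pm}$.
Hence the jams are stationary, and no fixed point is a jam.
By scaling, the intensity is $c/\sqrt t$ in $\cS_\sigma$ and $c/t$ in $\cC_{\sigma,\rho,0}$.
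It is continuous in $t$, which excludes a lifetime equal to $t$.
For $\mu\ne0$, subtract $\mu s$ from $W$ and from all paths if $\rho=0$; for $\rho>0$ the claim follows directly from the Cameron--Martin theorem applied to $W$.
To cover all cases at once, one can also argue as follows.
A jam at $x$ of lifetime $t$ is present at some rational time $s\in(s_x,s_x+t)$.
Its position and its two bounding paths are determined by the evolution up to time $s$.
Given that evolution and the upper path, the lower path is a free Brownian motion until they meet, so a.s.\ they do not meet exactly at time $s_x+t$.

The first claim in (c) follows from~\eqref{eq:gapc}.
By (a), for each $t>0$ the paths $B^{x\pm}$ agree on $[s_x+t,\infty)$ with paths from dyadic points, which gives the other claims.
\end{proof}

\subsection{From paths to jams}

We use a consequence of the Karlin--McGregor formula~\cite{KM59}.
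Independent standard Brownian motions started at $b_1<\dots<b_d$ satisfy
\begin{equation}
\label{eq:km}
P(\text{no two meet by time }1)\le C_d\,\Delta(b),\qquad\Delta(b)=\prod_{i<j}(b_j-b_i).
\end{equation}
The next lemma plays the role of the three-path condition $(B_2)$ of~\cite{FINR04}.

\begin{lemma}
\label{lemma:separation}
For fixed $u>0$, the probability that some discrete cell contains two jams with $\tau_a>uL$ tends to $0$ as $L\to\infty$ and then $\delta\to0$.
\end{lemma}

\begin{proof}
For a cell $[i',i'')$, let $j_0=i''+\lceil\delta L\rceil$ and $j_1=i'+\lfloor uL\rfloor$, so that $j_1-j_0\ge uL/2$ for small $\delta$.
Put $r=\delta^{2/5}\sqrt L$ and $\bar M^i_j=M^i_j-M^i_{j_0}$.
Suppose that $a'<a$ are two such jams in the cell.
Throughout $[j_0,j_1]$, the paths $i',a,i''$ then have distinct leaders, and $X^{i'}<X^a<X^{i''}$.

On this interval, $X^a$ has the same increments as $M^a$.
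The leaders of path $i'$ lie in the cell and have $\tau>\delta L$, so there are $O_P(1)$ of them, and $X^{i'}_j-X^{i'}_{j_0}=\bar M^{i'}_j+o_P(\sqrt L)$.
By Lemma~\ref{lemma:one}, $X^{i''}_j-X^{i''}_{j_0}\le\bar M^{i''}_j+o_P(\sqrt L)$.
We discard the event that~\eqref{eq:gapd} fails or that one of these errors exceeds $r$ in some cell.
Then
\[
\bar M^{i'}_j-2r<\bar M^a_j<\bar M^{i''}_j+2r,\qquad j_0\le j\le j_1 .
\]
Given $\F_{j_0}$, the three walks are independent as long as their leaders are distinct.
By Donsker's theorem and~\eqref{eq:km}, for each $a$ active at step $j_0$, the conditional probability that the leaders stay distinct and these inequalities hold is at most $C_u\delta^{6/5}+o(1)$.
By Lemma~\ref{lemma:tight}(a), the expected number of such $a$, summed over the cells, is at most $CK/\delta$.
The product tends to zero.
\end{proof}

We can now prove that the jams converge.
Couple the models with the limit so that the convergence in Lemma~\ref{lemma:several} holds in probability for all dyadic points.
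Fix $K$ and $t$, and take $\delta<u<t/4$, both negative powers of $2$.
The statements below hold with probability tending to one as $L\to\infty$, then $\delta\to0$, then $u\to0$.

By Lemmas~\ref{lemma:limit} and~\ref{lemma:separation}, each cell of length $\delta$ contains at most one limiting jam of lifetime larger than $u$, and at most one discrete jam with $\tau_a>uL$.
The largest $\tau_a/L$ in a cell is within $\delta+o(1)$ of $\Theta(i',i'')/L-s_{x'}$.
The largest limiting lifetime in the cell is within $\delta$ of $\theta(x',x'')-s_{x'}$.
Moreover, no limiting lifetime in $[0,K]$ is within $3\delta$ of $t$.
So the discrete jams with $\tau_a>tL$ and the limiting jams of lifetime larger than $t$ occupy the same cells.
This matches them in order, with close positions.
The real lifetime of jam $a$ is $\tau_a+\Sigma^a_{\tau_a}=\tau_a+O_P(\sqrt L)$.
Hence real lifetimes select the same jams, and matched lifetimes are close.

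Let $a$ and $x$ be matched.
For $j\ge a+3uL$, the other jams of the cell are inactive, so $G^a_j=X^{i''}_j-X^{i'}_j$.
Likewise $n_{s-s_x}(x)=B^{x''}_s-B^{x'}_s$ for $s\ge s_x+2u$.
For $j\le a+3uL$ and $t'\le3u$, both $L^{-1/2}G^a_j$ and $n_{t'}(x)$ are at most $u^{2/5}$, by~\eqref{eq:gapc} and~\eqref{eq:gapd} for cells of length $u$.
Since $n_\cdot(x)$ is uniformly continuous,
\begin{equation}
\label{eq:gapconv}
\sup_{j\ge a}\big|L^{-1/2}G^a_j-n_{(j-a)/L}(x)\big|\to0\quad\text{in probability.}
\end{equation}

It remains to pass from gaps to numbers of cars.
Suppose that at real time $r$ jam $a$ consists of the cars $j',\dots,j$.
Then
\[
0<D(a,j')-r\le\xi_{a,j'},\qquad 0\le r-A(a,j)<T(a+1,j+1)-T(a+1,j).
\]
Both bounds are uniformly $o_P(\sqrt L)$, by Lemmas~\ref{lemma:tight}(c) and~\ref{lemma:one}.
Hence
\[
G^a_j=D(a,j)-A(a,j)=(j-j')+\Sigma^a_{j-a+1}-\Sigma^a_{j'-a+1}+o_P(\sqrt L).
\]
By~\eqref{eq:gapconv} and Lemma~\ref{lemma:tight}(c), this first gives $j-j'=O_P(\sqrt L)$, and then $N_r(y_a)=G^a_j+o_P(\sqrt L)$.
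Also $j-a=r+O_P(\sqrt L)$, because $D(a,j')=j'-a+1+\Sigma^a_{j'-a+1}$.
So the rescaled history is uniformly close to $n_\cdot(x)$ while the jam exists.
Afterwards it is zero and $n_\cdot(x)$ is small, because the lifetimes are close.
This completes the proof of convergence.

\section{Long delays}
\label{sec:long}

In this section we prove the necessity in Theorems~\ref{theo:sat} and~\ref{theo:crit}.

\subsection{Infinite variance}

Suppose that $\sigma=\infty$ and that the jams converge to one of the Brownian systems.
By Lemma~\ref{lemma:limit} and countability, there are an interval $I$, times $t_1<t_2<t_3$ and $K$ such that, with positive probability, the rightmost limiting jam in $I\cap\x_{t_1}$ satisfies $n_{t_2}<n_{t_1}$ and $0<n_{t_3}<K$.
The corresponding discrete event then has probability bounded away from zero.

Let $E_i$ be the event that $i$ is the rightmost jam with rescaled position in $I$ that is present at time $t_1L$.
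These events are disjoint.
Condition on the initial positions, on the delays at sites to the right of $y_i$, and on the delays at $y_i$ until their sum first exceeds $t_1L$.
This determines $E_i$ and all arrival times at $y_i$, while the later delays at $y_i$ remain i.i.d.
Let $Z_k$ be their partial sums.

On the event under study, the first departure after $t_1L$ occurs by time $t_2L$.
So the time $s$ left until $t_3L$ lies in $[(t_3-t_2)L,t_3L]$.
Moreover, the number of renewals of $Z$ by time $s$ lies in $[k,k+K\sqrt L]$, for an integer $k$ fixed by the conditioning.
By the law of large numbers, up to an event of probability $o(1)$, this requires $k\ge s/2$ and $Z_k\in[s-h,s]$, where $h=2K\sqrt L$.
Esseen's concentration inequality~\cite{Ess68} states that
\[
\sup_zP(z\le Z_k\le z+h)\le C\big(k\,E\min\{1,(\xi-\xi')^2/h^2\}\big)^{-1/2}.
\]
The right side tends to zero, because $k\ge ch^2$ and $E(\xi-\xi')^2=\infty$.
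These bounds are uniform, and summing over $i$ gives a contradiction.

\subsection{Failure of the tail condition}

Rare long jumps are known to destroy tightness of coalescing walks in path space~\cite{BMSV06}, although finite variance suffices in a weaker topology~\cite{BGS15}.
In the traffic model they affect even the law at one time.

Let $\lambda=1$ and $\sigma<\infty$.
Suppose that~\eqref{eq:tail} fails, but that the one-time convergence in Theorem~\ref{theo:crit} holds at $t=1$, and hence by scaling at every $t>0$.
We will find $c>0$ and a sequence $L\to\infty$ such that, for every small $t>0$,
\begin{equation}
\label{eq:goal}
\liminf_LP\big(N_{tL}(y_a)\ge\tfrac12\sqrt L\text{ for some }1\le a\le L\big)\ge c .
\end{equation}
This contradicts Lemma~\ref{lemma:limit}(c).

\paragraph{The number of stops.}
Since $\x_1$ has positive intensity, the assumed convergence implies that jam $0$ is present at time $2n$ with probability at least $c/n$, for large $n$.
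If it is present and $\tau_0\le n$, then $R^0_n>n$, which has probability $o(1/n)$ by Lemma~\ref{lemma:max}.
Hence $p(n)\ge c/n$ for large $n$.
Together with~\eqref{eq:recursion}, this gives
\begin{equation}
\label{eq:log}
c\log n\le m(n)\le C\log n,\qquad n\ge2 .
\end{equation}

\paragraph{Choice of the scale.}
There are $c_*>0$ and arbitrarily large powers of two $x_1$ with $x_1^2\log x_1\,P(\xi>x_1)\ge c_*$.
Let $x$ maximize $x^3P(\xi>x)$ over the powers of two in $[1,x_1]$, and put $q=P(\xi>x)$.
Then $x^3q\ge c_*x_1/\log x_1$.
So $x\to\infty$ with $x_1$, and $qx^2\log x\ge c_*$.
By maximality, $P(\xi>z)\le8q(x/z)^3$ for $z\le x$, and~\eqref{eq:phi} gives $\phi(z)\le32q(x/z)^3$ in the same range.

Iterating~\eqref{eq:recursion} now gives $w_k\le C+Ckqx^32^{-k}$ for $2^k\le x$.
Thus $v(n)\le Cn+Cqx^3\sqrt n\log n$ for $2\le n\le x^2$.
Define $L$ by $qL\log L=c_*$.
Then $L\le x^2$, and $x^2=o(L\log L)$ because $x^2q\to0$.
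By Lemma~\ref{lemma:max},
\begin{equation}
\label{eq:rare}
P(R^0_L>x/20)\le C(q\log L+L/x^4)\le C/L .
\end{equation}

\paragraph{A long delay occurs.}
Let $r=\lfloor L^{1/4}\rfloor$, and let $I_a$ be the event that one of the first $\tau_a\wedge r$ delays at $y_a$ exceeds $x$.
By (F2), for any event $F$ not involving the delays at $y_a$,
\begin{equation}
\label{eq:decouple}
P(I_a\cap F)\le q\,E[\tau_a\wedge r;\ F].
\end{equation}
Also $P(I_a)\ge qm(r)-r^2q^2$, so $P(I_a)$ is of order $1/L$ by~\eqref{eq:log}.
The events $I_a$ and $I_{a'}$ are independent if $a'>a+r$.
If $a<a'\le a+r$, then~\eqref{eq:decouple} gives $P(I_a\cap I_{a'})\le Cqr/L$.
By the second moment method, $P(\bigcup_{1\le a\le L}I_a)\ge c$.

\paragraph{The resulting jam persists.}
Fix $t\in(0,1)$ and let $n=\lfloor tL\rfloor$.
Let $F_a$ be the event that $R^{a'}_L>x/20$ for some $a'\in(a,a+n]$, or that $|Y_{a+k}-Y_a|>x/10$ for some $k\le n$.
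Split both conditions at the index $a+r$, allowing an oscillation $x/20$ of $Y$ on each side.
By~\eqref{eq:rare} and Kolmogorov's inequality, the part up to $a+r$ has probability at most $Cr/L$.
The part beyond $a+r$ has probability at most $Ct$ and is independent of $\tau_a\wedge r$.
So~\eqref{eq:decouple} gives, for large $L$,
\[
P(I_a\cap F_a)\le Cq\big(t\,m(r)+r^2/L\big)\le Ct/L .
\]
On $I_a$, let $a+k_0$ be the first car with a delay larger than $x$ at $y_a$.
Let $F'_a$ be the event that a centered partial sum of the next $n$ delays at $y_a$ exceeds $x/10$ in absolute value.
By (F2) and Kolmogorov's inequality, $P(I_a\cap F'_a)\le Ct/L$.
Hence, with probability bounded below uniformly in small $t$, there is $a\in[1,L]$ for which $I_a$ occurs and neither $F_a$ nor $F'_a$ does.

Take such an $a$.
Applying~\eqref{eq:active} to the leader of path $a+1$, and using $r=o(x)$, we get
\[
A(a,a+k)\le k+\tfrac15x\quad(0\le k\le n),
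\qquad
S^a_{a+k}-y_a\ge k+\tfrac45x\quad(k_0\le k\le n).
\]
By induction, all cars up to $a+n$ stop at $y_a$, so the second bound applies to $D(a,a+k)$.
Since $x=o(L)$, every $k$ with $k+\frac15x\le tL<k+\frac45x$ lies in $[k_0,n]$, and car $a+k$ is in the jam at time $tL$.
Thus $N_{tL}(y_a)\ge x/2\ge\sqrt L/2$.
This proves~\eqref{eq:goal} and completes the proofs of Theorems~\ref{theo:sat} and~\ref{theo:crit}.

\section{Repulsion of critical jams}
\label{sec:repulsion}

In this section we prove Theorem~\ref{theo:repulsion}.
All Brownian motions are standard.

\subsection{Paths that do not meet}

Let $d\ge2$ and $z=(b,w)=(b_1,\dots,b_d,w)$ with $b_1\le\dots\le b_d\le w$.
Start $W$ at $w$, and start $d$ paths reflected below $W$ at the points $b_i$.
Let $u_t(z)$ be the probability that no two of these $d$ paths meet by time $t$.
Let $F$ be the antisymmetric function on $\R^{d+1}$ that equals $w-b_d$ when $b_1<\dots<b_d<w$, and let $P_t$ be the heat semigroup.
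Producing a reflection by differentiating an antisymmetric solution of the heat equation is the device behind Warren's formulas for interlaced Brownian motions~\cite{War07}.
For exact formulas with a fixed reflecting wall, see~\cite{Sni26}.

\begin{lemma}
\label{lemma:survival}
We have $u_t=\partial_wP_tF$.
Moreover, with $\alpha=\binom{d+1}2-1$ and a constant $\kappa_d>0$,
\begin{equation}
\label{eq:small}
u_1(z)\le C\,\Delta(b)\,(w-b_1)^{d-1},
\qquad
\lim_{h\to0}h^{-\alpha}u_1(hz)=\kappa_d\,\partial_w\Delta(z).
\end{equation}
The limit is positive when the $b_i$ are distinct.
\end{lemma}

\begin{proof}
Let $\tilde u_t=\partial_wP_tF$.
It solves the heat equation and vanishes when $b_i=b_{i+1}$.
The function $\partial_{b_d}\tilde u_t$ is antisymmetric in $(b_d,w)$, so it vanishes when $b_d=w$.
Before the first meeting, only the top path is reflected.
By It\^o's formula, $\tilde u_{t-s}$ evaluated along the process is a local martingale for $s<t$, up to the first meeting.

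As a function of $w$, $F$ is $1$-Lipschitz apart from jumps at $w=b_i$, of size at most $2(\max_jb_j-b_i)$.
So for $b_1\le\dots\le b_d\le w$,
\[
|\tilde u_t(z)|\le1+C\sum_it^{-1/2}e^{-(w-b_i)^2/4t}\big(w-b_i+\sqrt t\big)\le C .
\]
Near any point with $b_1<\dots<b_d\le w$, including the points with $b_d=w$, we have $F=w-b_d$.
Hence $\tilde u_t\to1$ locally uniformly on that set as $t\to0$.
A first meeting exactly at time $t$ has probability zero, so optional stopping gives $\tilde u_t=u_t$.

The function $P_1F$ is entire, antisymmetric and invariant under common translations.
So $P_1F=\Delta(z)H(z)$, with $H$ entire and translation invariant.
Write $P_1F(z)$ as the integral of $F(z')\det[(2\pi)^{-1/2}e^{-(z_i-z'_j)^2/2}]$ over ordered $z'$.
As $z\to0$, the determinant divided by $\Delta(z)$ tends to a positive multiple of $\Delta(z')e^{-|z'|^2/2}$.
Thus $\kappa_d=H(0)>0$.
Since
\[
u_1(z)=\Delta(b)\,\partial_w\Big[H(z)\prod_i(w-b_i)\Big],
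\]
we obtain the limit in~\eqref{eq:small}, its positivity, and the bound for $w-b_1\le1$.
For $w-b_1>1$ the bound follows from~\eqref{eq:km}, because reflection only pushes the top path towards the others.
\end{proof}

\subsection{Jams in a short interval}

Stationarity and scaling of $\x_t$ were noted in the proof of Lemma~\ref{lemma:limit}.
Write $c/t$ for the intensity.
For $0<\delta<s$, let $\nu(\delta,s)$ be the number of $x\in(0,\delta)$ with $B^{x-}_s<B^{x+}_s$.
Then
\[
\nu(\delta,1+\delta)\le|\x_1\cap[0,\delta]|\le\nu(\delta,1),
\]
and the left side has the law of $\nu(\delta/(1+\delta),1)$.
So it suffices to prove the asymptotics for $\nu=\nu(\delta,1)$.
We add $\delta$ to the set of starting points.

Fix $k\ge1$ and let $l=\lfloor k/2\rfloor$.
To jams $x_1<\dots<x_l$ in $(0,\delta)$ associate the $k+1$ paths
\[
B^0,\ B^{x_1-},\ B^{x_1+},\ \dots,\ B^{x_l-},\ B^{x_l+},\quad\text{followed by $B^\delta$ if $k$ is odd.}
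\]
Let $Z_k$ be the number of $l$-tuples for which these paths are distinct at time $1$.
By Lemma~\ref{lemma:limit}(a), such a tuple is a choice of $l$ among the $\nu$ jams, with an unchosen one before the first, between any two, and, if $k$ is odd, after the last.
Hence
\[
Z_k=\binom{\nu-\lceil k/2\rceil}{l}\one\{\nu\ge k\}.
\]
In particular $Z_k=1$ when $\nu=k$.
Comparing degrees in $\nu$ gives
\begin{equation}
\label{eq:bonferroni}
0\le Z_k-\one\{\nu\ge k\}\le C_kZ_{k+1}.
\end{equation}

Put $h=\sqrt{\delta/(1-\delta)}$.
By the Markov property at time $\delta$ and scaling,
\begin{equation}
\label{eq:markov}
EZ_k=E\sum u_1(hz).
\end{equation}
Here the sum runs over the $l$-tuples of points $x\in(0,1)$ with $B^{x-}_1<B^{x+}_1$.
The vector $z$ lists the positions at time $1$ of the $d=k+1$ associated paths, with $B^1$ in place of $B^\delta$, and of $W$.
Let $R=W_1-B^0_1$, which has the law of $\sqrt2\,|\mathcal N|$ for a standard normal $\mathcal N$.

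For $d=k+1$ we have $\alpha=k(k+3)/2$.
By~\eqref{eq:small}, each term of~\eqref{eq:markov} is at most
\[
Ch^\alpha R^{\alpha-l}\prod_{i=1}^l\big(B^{x_i+}_1-B^{x_i-}_1\big).
\]
The differences $B^{x+}_1-B^{x-}_1$ add up to at most $R$, so these bounds sum to at most $Ch^\alpha R^\alpha$.
By dominated convergence,
\[
h^{-\alpha}EZ_k\ \longrightarrow\ c_k:=\kappa_{k+1}\,E\sum\partial_w\Delta(z)<\infty .
\]
Almost surely $B^x_1<W_1$ for every dyadic $x<1$, while $B^x_1\uparrow W_1$ as $x\uparrow1$.
So $x\mapsto B^x_1$ has infinitely many jumps in $(0,1)$.
Some tuple therefore has distinct positions, and $c_k>0$.
With~\eqref{eq:bonferroni} we conclude that $P(\nu\ge k)\sim c_k\delta^{k(k+3)/4}$.

\begin{remark*}
Exponents quadratic in $k$, also produced by a Vandermonde factor, are known for the $k$-point densities of ordinary coalescing Brownian motions~\cite{MRTZ06}.
\end{remark*}

\subsection{The first two constants}

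We have $Z_1=\one\{\nu\ge1\}$ and $Z_2=\nu-Z_1$.
A jam at $x$ is counted by $\nu$ when its lifetime exceeds $1-x$, so
\[
E\nu=\int_0^\delta\frac{c\,dx}{1-x}=c\log(1+h^2).
\]
Writing $U(r)=u_1(-r,0,0)$, we get from~\eqref{eq:markov} that
\begin{equation}
\label{eq:two}
EZ_2=c\log(1+h^2)-EU(hR).
\end{equation}

For $d=2$ and $b_1<b_2$, the function $F$ equals $w-b_2$ for $w>b_1$ and $b_2-b_1$ for $w<b_1$.
Thus $\partial_wF=\one\{w>b_1\}-2(b_2-b_1)\delta_0(w-b_1)$, where $\delta_0$ is the Dirac mass.
This extends antisymmetrically in $(b_1,b_2)$.
Let
\[
\varphi(r)=\frac{e^{-r^2/4}}{2\sqrt\pi},\qquad\Psi(a)=E\big(a+\sqrt{3/2}\,\mathcal N\big)^+ ,
\]
and let $\Pi(r)$ be the probability that the first of three independent unit-variance normals with means $-r,0,0$ is the smallest.
Lemma~\ref{lemma:survival} gives
\[
U(r)=\tfrac32\Pi(r)-\tfrac12-2\varphi(r)\Psi(r/2)+2\varphi(0)\Psi(-r).
\]
Since $\Pi'(r)=2\varphi(r)\Psi'(r/2)$,
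\[
U'(r)=\varphi(r)\big[2\Psi'(r/2)+r\Psi(r/2)\big]-2\varphi(0)\Psi'(-r).
\]
Now $\Psi(a)=\frac a2+\frac1{\sqrt{3\pi}}\big(\frac32+\frac{a^2}2-\frac{a^4}{36}\big)+O(a^6)$ and $U(0)=0$.
Therefore
\[
U(r)=\frac{3\sqrt3}{4\pi}\Big(\frac{r^2}2-\frac{r^4}{24}\Big)-\frac{r^5}{320\sqrt\pi}+O(r^6),
\]
and the error bound holds for all $r\ge0$ because $U$ is bounded.
Using $ER^2=2$, $ER^4=12$ and $ER^5=64/\sqrt\pi$,
\[
EU(hR)=\frac{3\sqrt3}{4\pi}\Big(h^2-\frac{h^4}2\Big)-\frac{h^5}{5\pi}+O(h^6).
\]
Since $EZ_1=EU(hR)$, this gives $c_1=\frac{3\sqrt3}{4\pi}$.
Since $EZ_2\sim c_2h^5$, equation~\eqref{eq:two} gives $c=c_1$ and $c_2=\frac1{5\pi}$.

A stationary Poisson process of positive intensity has two points in $[0,\delta]$ with probability of order $\delta^2$, whereas for $\x_1$ the order is $\delta^{5/2}$.
This completes the proof of Theorem~\ref{theo:repulsion}.

\end{document}
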